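\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

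\begin{document}

\title{The number of small operator ideals on a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Banach space admits at least $2^\cc$ small closed operator ideals whenever its dual has a $c_0$ spreading model and one of its infinite-dimensional subspaces has no $\ell_1$ spreading model. Variants of this result apply to all convexifications of the Schlumprecht and Schreier spaces, and to every space containing both $c_0$ and $\ell_1$. In particular $\ell_1\oplus c_0$, $L_1$ and $C[0,1]$ have exactly $2^\cc$ small closed ideals. In the opposite direction, a space with an unconditional basis can have any finite number, countably many, or exactly $\cc$ non-zero small closed ideals.
\end{abstract}

\maketitle

\section{Introduction}

The algebra $\B(X)$ of bounded operators on a separable Banach space $X$ has at most $2^\cc$ closed two-sided ideals. On $c_0$ and $\ell_p$, $1\le p<\infty$, the compact operators $\K(X)$ form the only non-trivial one, by the classical theorems of J.W.~Calkin and of I.~Gohberg, A.~Markus and I.~Feldman; see \cite{bkl,ls} for the history of the subject. As in \cite{jps}, an ideal is called \emph{small} if it lies in the ideal $\Ss(X)$ of strictly singular operators. A smaller closed ideal is formed by the \emph{finitely strictly singular} operators, that is, those $T$ such that for each $\e>0$ every subspace of sufficiently large dimension contains a unit vector $x$ with $\|Tx\|<\e$.

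The bound $2^\cc$ is now known to be attained for several families of spaces. W.B.~Johnson and G.~Schechtman \cite{js} proved this for $L_p$, $1<p<\infty$, $p\ne2$, and D.~Freeman, Th.~Schlumprecht and A.~Zs\'ak \cite{fsz} for $\ell_p\oplus\ell_q$ and related spaces. Our starting point is the theorem of A.~Manoussakis and A.~Pelczar-Barwacz \cite{mpb}, who embedded the power set of $\R$ into the lattice of small closed ideals on the Schlumprecht space and on the Schreier spaces of finite order. The count $2^\cc$ was subsequently obtained for the Schreier spaces of all countable orders with their duals and biduals \cite{cpb}, for the Baernstein spaces and the convexified Schreier spaces of order one \cite{ls}, and for the Tsirelson spaces of all orders \cite{cs}. A further criterion was presented in the lecture \cite{pb}; we have not been able to compare it with ours, and it may overlap with Sections 2 and 3.

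Less was known at the ends of the classical scale. Continuum many small closed ideals on $L_1$, $C[0,1]$ and $\ell_\infty$ were found in \cite{jps}, and uncountable chains on $\ell_1\oplus c_0$ and $\ell_1\oplus\ell_\infty$ in \cite{sw}. According to \cite[Introduction]{n}, A.~Acuaviva has recently announced $2^\cc$ closed ideals on $L_1$, obtained from constructions related to complemented subspaces. For $L_1$ we therefore claim no priority for the count itself, only for the smallness of the ideals.

Let us say that $X$ \emph{has many small ideals} if there are closed ideals $I_A\subset\B(X)$, $A\subset\R$, consisting of finitely strictly singular operators, such that $I_A\subset I_B$ exactly when $A\subset B$. A separable space with this property has exactly $2^\cc$ small closed ideals. Our main result (Theorem \ref{main}) needs no basis, unconditionality or separability:
\begin{quote}
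\emph{If $X^*$ has a $c_0$ spreading model and some infinite-dimensional subspace of $X$ has no $\ell_1$ spreading model, then $X$ and $X^*$ have many small ideals.}
\end{quote}
It applies at once to the Schreier spaces of every order, the Baernstein spaces, $\ell_1\oplus c_0$ and $L_1$. A dual version covers every space containing both $c_0$ and $\ell_1$, such as $C[0,1]$ and $\ell_\infty$ (Corollary \ref{classical}). The underlying criterion (Theorem \ref{criterion}) also covers the Schlumprecht space, and in fact all $p$-convexifications of the Schlumprecht and Schreier spaces and their duals (Theorem \ref{convex}). Both theorems of \cite{mpb} are thus special cases. The criterion refines the one in \cite{mpb}, but requires only upper estimates for functionals, and none for sums of vectors.

The natural conjecture at this point is that a space with an unconditional basis either satisfies $\Ss(X)=\K(X)$ or has $2^\cc$ small closed ideals. We show that it is false. On the Lorentz sequence space $\ell_{q,1}$, $1<q<2$, the ideals $\K(X)$ and $\Ss(X)$ are distinct with no closed ideal between them. More generally, the lattice of down-sets of any countable partial order is the lattice of non-zero small closed ideals on some space with an unconditional basis (Theorem \ref{few}). In \cite{mpb} it is asked whether such a space can have exactly $\cc$ closed ideals (cf.\ \cite[Problem 14]{fsz}). Our result answers this question for small ideals; the question for all closed ideals remains open.

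The criterion is proved in Section 2 and applied to the Schlumprecht and Schreier spaces in Section 3. Section 4 treats spaces containing $\ell_1$ or $c_0$ by a different method, based on graphs of large girth. Section 5 concerns Lorentz spaces.

\

All spaces are real, $\N=\{1,2,\dots\}$, and $B_X$ is the closed unit ball of $X$. A space \emph{has a $c_0$} (or $\ell_1$) \emph{spreading model} if some normalized sequence in it generates a spreading model equivalent to the unit vector basis of $c_0$ (or $\ell_1$). We use twice the standard fact that a non-compact operator into $\ell_1$ is an isomorphism on a complemented copy of $\ell_1$. The symbol $\E$ denotes the average over independent signs $\epsilon_j=\pm1$. For other terminology see \cite{lt}.

\section{A criterion}

In this section $X$ is a Banach space and $1\le p<\infty$.

\begin{notation}
For a bounded sequence $f=(f_n)_n\subset X^*$ and $k\in\N$ let
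$$
w_p(f,k)=\sup\Big\{\Big(\sum_{n\in A}|f_n(x)|^p\Big)^{1/p}: x\in B_X,\ \#A\le k\Big\}.
$$
\end{notation}

By duality $w_p(f,k)$ is the supremum of $\|\sum_na_nf_n\|$ over all $a\in B_{\ell_p^*}$ with at most $k$ non-zero terms. Hence applying $A\in\B(X^*)$ to each $f_n$ multiplies $w_p$ by at most $\|A\|$. Clearly $w_p(f,jk)\le jw_p(f,k)$.

\begin{definition}
A bounded sequence $(z_n)_n$ in a Banach space $Z$ is \emph{sparse} if for every $\eta>0$ there is $N(\eta)\in\N$ such that $\#\{n:|z^*(z_n)|>\eta\}\le N(\eta)$ for all $z^*\in B_{Z^*}$.

An operator $T\in\B(X)$ is \emph{controlled} by $f=(f_n)_n\subset X^*$ if for every $\e>0$ there is $K$ with
\begin{equation}\label{control}
\|Tx\|\le\e\|x\|+K\sup_n|f_n(x)|,\qquad x\in X.
\end{equation}
\end{definition}

The second notion is a variant of the class $\Ss_\infty$ of \cite{mpb}. Sparse sequences are weakly null. A sequence $f\subset B_{X^*}$ is sparse if and only if $\inf_kk^{-1/p}w_p(f,k)=0$, and then
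\begin{equation}\label{flat}
\Big\|\sum_na_nf_n\Big\|\le\eta\|a\|_1+N(\eta)\|a\|_\infty,\qquad a\in\ell_1,\ \eta>0.
\end{equation}

\begin{lemma}\label{controlled}
Let $T\in\B(X)$ be controlled by a sparse sequence $f\subset B_{X^*}$.
\begin{enumerate}
\item For every $\e>0$ there is $K_0\in\N$ such that each element of $T^*(B_{X^*})$ is within $\e$ of a combination of at most $K_0$ of the $f_n$, with coefficients bounded by $K_0$.
\item Both $T$ and $T^*$ are finitely strictly singular.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\e$ and $K$ as in \eqref{control}, and put $\eta=\e/K$ and $\tau=\e/N(\eta)$. By the Hahn--Banach theorem in $X\oplus_1c_0$, for each $y^*\in B_{X^*}$ there is $a\in\ell_1$ with $\|a\|_1\le K$ and $\|T^*y^*-\sum_na_nf_n\|\le\e$. By \eqref{flat}, deleting the terms with $|a_n|\le\tau$ costs at most $2\e$, and at most $K/\tau$ terms remain. This proves (1).

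By Milman's lemma \cite{m}, a $k$-dimensional subspace of $c_0$ contains a non-zero vector attaining its norm at $k$ coordinates. Hence every subspace of $X$ of dimension greater than $N(\eta)$ contains a unit vector $x$ with $\sup_n|f_n(x)|\le\eta$, and then $\|Tx\|\le2\e$.

Suppose now that $\|T^*y^*\|\ge4\e$ on the unit sphere $\Sigma$ of a $k$-dimensional subspace of $X^*$. A finite partition of unity gives a continuous map $a$ from $\Sigma$ into a finite-dimensional subspace of $c_{00}$ with $\|a(y^*)\|_1\le K$ and $\|T^*y^*-\sum_na_n(y^*)f_n\|<2\e$. Passing to its odd part, we may assume that $a$ is odd. By \eqref{flat}, $\|a(y^*)\|_\infty>\tau$. So the sequence $b_n=\sgn(a_n)(|a_n|-\tau)_+$ is non-zero and has at most $D=\lceil K/\tau\rceil$ non-zero terms. The map $y^*\mapsto(\sum_nn^jb_n(y^*))_{0\le j<D}$ is odd and continuous, and it has no zero because Vandermonde matrices are invertible. The Borsuk--Ulam theorem gives $k\le D$.
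\end{proof}

\begin{definition}
Let $L\in\N$. A finite or infinite sequence $(g_n)_n\subset X^*$ is \emph{$L$-approximable} if there is $h=(h_i)_i\subset X^*$ with $\sup_kw_p(h,k)\le L$ such that each $g_n$ is within distance $1$ of a combination of at most $L$ of the $h_i$, with coefficients bounded by $L$.
\end{definition}

\begin{lemma}\label{approx}
The $L$-approximable $k$-tuples form a weak$^*$ compact set. If every operator $X\to\ell_p$ is compact and $\|g_n-g_m\|>3$ for all $n\ne m$, then for every $L$ some initial segment of $(g_n)_{n\in\N}$ is not $L$-approximable.
\end{lemma}

\begin{proof}
Numbering the $h_i$ in order of appearance, we may require that $g_n$ use only $h_1,\dots,h_{nL}$. The admissible choices of $h$ and of the coefficients then form a compact set in the product of the weak$^*$ topologies. This gives the first claim. It also shows that $(g_n)_n$ is $L$-approximable if all its initial segments are. In that case $R:X\ni x\mapsto(h_i(x))_i\in\ell_p$ is compact and $(g_n)_n\subset R^*(L^2B_{\ell_p^*})+B_{X^*}$, so that $\|g_n-g_m\|<3$ for some $n\ne m$.
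\end{proof}

Below, a \emph{gauge} is a non-decreasing function $\omega:\N\to\R$ tending to infinity.

\begin{proposition}\label{scheme}
Assume that every operator $X\to\ell_p$ is compact. Let $P$ be a standard Borel space. For $t\in P$ let $T_t\in\B(X)$ be controlled by a sparse sequence $f^t\subset B_{X^*}$, and let $(g^t_n)_n\subset T_t^*(B_{X^*})$ satisfy $\|g_n^t-g_m^t\|>3$ for $n\ne m$. Suppose that
\begin{enumerate}
\item[(a)] for all $k,K\in\N$ the sets $W(k,K)=\{t:w_p(f^t,k)\le K\}$ and $V(k,K)=\{t:(g_n^t)_{n\le k}\text{ is not $K$-approximable}\}$ are Borel,
\item[(b)] for every gauge $\omega$ there is $t\in P$ with $w_p(f^t,k)\le\omega(k)$ for infinitely many $k$.
\end{enumerate}
Then $X$ and $X^*$ have many small ideals.
\end{proposition}

\begin{proof}
We adapt the usual construction of a superperfect subset of a non-$\sigma$-bounded set (see \cite{k}). Give $P$ a complete separable metric for which all the sets in (a) are closed \cite[Section 13.A]{k}. Call $E\subset P$ \emph{negligible} if there is a gauge $\omega$ such that every $t\in E$ satisfies $w_p(f^t,k)>\omega(k)$ for all large $k$. Countably many gauges have a common eventual minorant which is a gauge, so the negligible sets form a $\sigma$-ideal. By (b), $P$ is not negligible. A non-negligible set $E$ has the following two properties.
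\begin{enumerate}
\item[(i)] For every $L$ there is $k$ such that $E\cap V(k,L)$ is not negligible.
\item[(ii)] There is $K$ such that $E\cap W(k,K)$ is not negligible for any $k$.
\end{enumerate}
The first holds because $P=\bigcup_kV(k,L)$ by Lemma \ref{approx}. If the second fails, choose $k_1<k_2<\cdots$ with each $E\cap W(k_K,K)$ negligible. The remaining points of $E$ satisfy $w_p(f^t,k)>K$ whenever $k\ge k_K$, so they too form a negligible set, a contradiction.

We construct closed non-negligible sets $E_\sigma$, $\sigma\in\{0,1\}^m$, $m\in\N$, of diameter at most $1/m$ and decreasing along branches, such that for each $\sigma\in\{0,1\}^m$ there are $k,K\in\N$ with
\begin{equation}\label{sep}
E_\sigma\subset V(k,mK),\qquad E_{\sigma'}\subset W(k,K)\quad\text{for all }\sigma'\in\{0,1\}^m\setminus\{\sigma\}.
\end{equation}
At stage $m$, first let each $E_\sigma$ equal its predecessor (or $P$, if $m=1$). Then treat the $\sigma$'s one at a time: choose $K$ by (ii) for all the other sets, choose $k$ by (i) for $E_\sigma$ and $L=mK$, and intersect with the sets in \eqref{sep}. Finally reduce the diameters using a countable cover of $P$ by small closed balls.

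Each branch $r\in\{0,1\}^\N$ determines a point of $P$, which we also denote by $r$. We claim that if $s_1,\dots,s_l$ are branches different from $r$, then
\begin{equation}\label{far}
\Big\|T_r^*-\sum_{j=1}^lA_jT_{s_j}^*B_j\Big\|\ge\frac12\qquad\text{for all }A_j,B_j\in\B(X^*).
\end{equation}
Suppose not, with $\|B_j\|\le1$ and $\|A_j\|\le C$, $C\in\N$. Let $K_0$ be given by Lemma \ref{controlled}(1) for $\e=1/(2lC)$ and all the $T_{s_j}$. Then each $g_n^r$ is within distance $1$ of a combination of functionals $A_jf_i^{s_j}$, with coefficients bounded by $K_0$ and with at most $K_0$ indices $i$ for each $j$. Take $m\ge lCK_0$ so large that the first $m$ terms of $r$ distinguish it from every $s_j$, and take the corresponding $k,K$ in \eqref{sep}. The family $h$ of functionals used for $g_1^r,\dots,g_k^r$ satisfies
$$
\sup_nw_p(h,n)\le\sum_{j=1}^lC\,w_p(f^{s_j},K_0k)\le lCK_0K\le mK.
$$
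So $(g_n^r)_{n\le k}$ is $mK$-approximable, contrary to \eqref{sep}.

Identify the set of branches with $\R$, and let $I_A$ be the closed ideal generated by $(T_r)_{r\in A}$ in $\B(X)$, or by $(T_r^*)_{r\in A}$ in $\B(X^*)$. By \eqref{far}, the generator with index $r$ belongs to $I_A$ only if $r\in A$. Lemma \ref{controlled}(2) completes the proof.
\end{proof}

\begin{theorem}\label{criterion}
Let $X$ be a separable Banach space such that every operator $X\to\ell_p$ is compact. Suppose that for every gauge $\omega$ there is a non-compact operator on $X$ controlled by a sequence $f\subset B_{X^*}$ with $w_p(f,k)\le\omega(k)$ for infinitely many $k$. Then $X$ and $X^*$ have many small ideals.
\end{theorem}

\begin{proof}
Give $\B(X)$ the Borel structure of the strong operator topology, and $B_{X^*}$ the weak$^*$ topology. Let $P\subset\B(X)\times B_{X^*}^\N\times B_{X^*}^\N$ consist of the triples $(T,f,(y_n^*)_n)$ such that $f$ is sparse and controls $T$, and the functionals $g_n=T^*y_n^*$ have mutual distances greater than $3$. These conditions can be tested on a countable dense subset of $X$, so $P$ is Borel. The maps $w_p(\cdot,k)$ are lower semicontinuous, and together with Lemma \ref{approx} this gives condition (a) of Proposition \ref{scheme}. For (b), apply the assumption to $\min(\omega(k),\log k)$. The resulting $f$ is sparse, and a large multiple of the resulting operator admits suitable $y_n^*$, as its adjoint is not compact.
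\end{proof}

\section{Schlumprecht and Schreier spaces}

\subsection{Operators defined by a spreading model}

If $X^*$ has a $c_0$ spreading model, it contains a normalized sequence $(f_n)_n$ such that for some $C$
\begin{equation}\label{czero}
\sum_{n\in A}|f_n(x)|\le C\|x\|\qquad\text{whenever }\#A\le\min A.
\end{equation}
Building strictly singular operators from such sequences is a well-known device; compare \cite{aost,as}.

\begin{lemma}\label{spreading}
Let $(f_n)_n\subset B_{X^*}$ satisfy \eqref{czero} and let $(y_n)_n\subset B_X$ be sparse. There is $(N_j)_j\subset\N$ such that for every strictly increasing $t=(t_j)_j\subset\N$ with $t_j\ge N_j$ the following holds. The sequence $f^t=(f_{t_n})_n$ is sparse, $w_1(f^t,t_j)\le C+j$ for all $j$, and $T_tx=\sum_nf_{t_n}(x)y_n$ defines a bounded operator controlled by $f^t$.
\end{lemma}

\begin{proof}
Choose $N_j\ge j^2$ so that each $y^*\in B_{X^*}$ exceeds $2^{-j}$ in modulus on at most $N_j$ of the $y_n$. If $\#A\le t_j$, then \eqref{czero} applies to $\{t_n:n\in A,\ n\ge j\}$. Hence $w_1(f^t,t_j)\le C+j$, and $f^t$ is sparse. For $y^*\in B_{X^*}$ the set $\{n:2^{-j-1}<|y^*(y_n)|\le2^{-j}\}$ has at most $t_{j+1}$ elements. Thus for all $j_0\in\N$ and $A\subset\N$
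$$
\sum_{n\in A}|f_{t_n}(x)y^*(y_n)|\le N_{j_0}\sup_{n\in A}|f_{t_n}(x)|+\sum_{j\ge j_0}\frac{C+j+1}{2^j}\|x\|.
$$
Since $f_{t_n}(x)\to0$, this gives both the convergence of the series and \eqref{control}.
\end{proof}

\begin{theorem}\label{noell1}
Suppose that $X^*$ has a $c_0$ spreading model, and that $X$ contains a normalized sparse sequence but no complemented copy of $\ell_1$. Then $X$ and $X^*$ have many small ideals.
\end{theorem}

\begin{proof}
Every operator $X\to\ell_1$ is compact. Take normalized sequences $(f_n)_n$ and $(y_n)_n$ as in Lemma \ref{spreading}. Both are weakly null, so we may assume that $\|f_n-f_m\|>1/2$ for $n\ne m$ and that $(y_n)_n$ is basic. Extend its coordinate functionals to $y_n^*\in X^*$ with $\|y_n^*\|\le D$. Let $P\subset\N^\N$ be the closed set of sequences $t$ allowed in the lemma. We apply Proposition \ref{scheme} with $p=1$, the operators $6DT_t$ and $g_n^t=6T_t^*y_n^*=6f_{t_n}$. Condition (a) is clear, and for (b) we choose $t$ with $\omega(t_j)\ge C+j$ for all $j$.
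\end{proof}

\subsection{The Schlumprecht space}

Let $\varphi(m)=\log_2(m+1)$. The Schlumprecht space $X_S$ \cite{s} is the completion of $c_{00}$ under the norm satisfying
$$
\|x\|=\max\Big\{\|x\|_\infty,\ \sup_{m\ge2,\ E_1<\dots<E_m}\frac1{\varphi(m)}\sum_{i=1}^m\|E_ix\|\Big\}.
$$
It is reflexive, its basis $(e_n)_n$ is $1$-unconditional, and $\|\sum_{n\in A}e_n\|=\#A/\varphi(\#A)$. For every block sequence $(h_n)_n\subset B_{X_S^*}$ the definition gives
\begin{equation}\label{sfacts}
\|h_1+\dots+h_m\|\le\varphi(m),\qquad\Big\|\sum_nh_n(x)e_n\Big\|\le\|x\|.
\end{equation}

We use the repeated averages of \cite{as}, in the form given in \cite{mpb}. Given integers $3\le m_0<m_1<\cdots$, consider the rooted tree whose nodes, listed level by level as $\al_0,\al_1,\dots$, are such that $\al_j$ has $m_{\al_j}=m_j$ immediate successors. For $n\in\N$ attach to the nodes $\al$ of level $n$ successive basis vectors $x_\al^n$ and their coordinate functionals $f_\al^n$, placed after those used for $n-1$. On lower levels put
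$$
x_\al^n=\frac{\varphi(m_\al)}{m_\al}\sum_{\beta\in\suc(\al)}x_\beta^n,\qquad f_\al^n=\frac1{\varphi(m_\al)}\sum_{\beta\in\suc(\al)}f_\beta^n.
$$
Let $x_n=x^n_{\al_0}$ and $f_n=f^n_{\al_0}$. Then $\|f_\al^n\|\le1$ and $f_n(x_n)=1$. We quote one fact \cite[Lemma 3.5, Remark 3.6]{mpb}, which goes back to \cite{as}: \emph{if each $m_j$ is large enough in terms of $m_0,\dots,m_{j-1}$, then $\|x_n\|\le2$ for all $n$.} The next lemma is a version of \cite[Propositions 3.12 and 3.14]{mpb}.

\begin{lemma}\label{schlum}
Let $s_j=m_0+\dots+m_{j-1}$, and assume that $\varphi(m_j)\ge2^j(j+2s_j)$ for all $j\ge1$. Then $w_1(f,m_j)\le j+2s_j$, and $Tx=\sum_nf_n(x)e_n$ defines a bounded operator on $X_S$ controlled by $f=(f_n)_n$.
\end{lemma}

\begin{proof}
Let $c_\al$ be the product of $\varphi(m_\beta)^{-1}$ over the strict predecessors $\beta$ of $\al$; note that $c_{\al_j}\to0$. For $j\ge1$ let $A_j$ consist of the nodes $\al_i$, $i\ge j$, whose parent is among $\al_0,\dots,\al_{j-1}$. Then $\al_j\in A_j$ and $\#A_j\le s_j$. For $n>j$ the nodes of $A_j$ have level less than $n$, and $f_n=\sum_{\al\in A_j}c_\al f_\al^n$. If $\al\in A_j$, $B\subset(j,\infty)$ and $\#B\le m_\al$, then \eqref{sfacts} gives $\|\sum_{n\in B}\pm f_\al^n\|\le\varphi(m_\al^2)/\varphi(m_\al)\le2$. This yields the bound on $w_1(f,m_j)$, and also
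$$
\sum_{n\in B}|(f_n-c_{\al_j}f^n_{\al_j})(x)|\le2s_j\|x\|\qquad\text{if }B\subset(j,\infty),\ \#B\le m_{j+1}.
$$

Fix $h\in B_{X_S^*}$. For each $m$, at most $m$ indices $n$ satisfy $|h(e_n)|>1/\varphi(m)$. In particular $B_j=\{n:1/\varphi(m_{j+1})<|h(e_n)|\le1/\varphi(m_j)\}$ has at most $m_{j+1}$ elements. For $x\in c_{00}$ and $j_0\ge1$ we obtain
$$
|h(Tx)|\le m_{j_0}\sup_n|f_n(x)|+\sum_{j\ge j_0}\frac{j+2s_j}{\varphi(m_j)}\|x\|+\sum_{j\ge j_0}\ \sum_{n\in B_j,\,n>j}c_{\al_j}|f^n_{\al_j}(x)h(e_n)|.
$$
The $B_j$ are disjoint, so the functionals in the last sum form a block sequence. By \eqref{sfacts} that sum is at most $\sup_{j\ge j_0}c_{\al_j}\|x\|$, and the lemma follows.
\end{proof}

\subsection{Small operator ideals}

Let $\mathcal F$ be a compact, hereditary and spreading family of finite subsets of $\N$ containing the singletons. The space $X[\mathcal F]$ is the completion of $c_{00}$ under the norm $\sup_{F\in\mathcal F}\sum_{n\in F}|x(n)|$. If the members of $\mathcal F$ have bounded size, then $X[\mathcal F]$ is isomorphic to $c_0$. The Schreier spaces correspond to the families $\mathcal S_\xi$, $1\le\xi<\omega_1$. For a space $X$ with a $1$-unconditional basis, $X^{(p)}$ denotes its $p$-convexification, with the norm $\||z|^p\|_X^{1/p}$.

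\begin{theorem}\label{convex}
Let $X$ be the Schlumprecht space, or a space $X[\mathcal F]$ where $\mathcal F$ has members of arbitrarily large size. Then for every $1\le p<\infty$ the space $X^{(p)}$ and its dual have many small ideals.
\end{theorem}

\begin{proof}
The space $X[\mathcal F]$ embeds into $C(K)$ for a countable compact $K$. So it contains no $\ell_1$, and it has a normalized non-negative block sequence equivalent to the basis of $c_0$, which is sparse. Some subsequence of its coordinate functionals satisfies \eqref{czero}, since $\mathcal F$ is spreading.

Fix a gauge $\omega$. By Lemma \ref{spreading} or Lemma \ref{schlum}, with rapidly increasing parameters, there are non-negative block sequences $f=(f_n)_n\subset B_{X^*}$ and $(x_n)_n,(y_n)_n\subset X$ with the following properties: $\supp x_n=\supp f_n$, $f_n(x_n)=1$, $\|x_n\|\le2$, $\|y_n\|=1$, the operator $Tx=\sum_nf_n(x)y_n$ is controlled by $f$, and $w_1(f,k)\le\omega(k)$ for infinitely many $k$. For $z\in X^{(p)}$ put
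$$
g_n(z)=\sum_{i\in\supp f_n}f_n(i)\,x_n(i)^{1-1/p}z(i),\qquad\widetilde Tz=\sum_ng_n(z)\,y_n^{1/p}.
$$
H\"older's inequality gives $|g_n(z)|^p\le f_n(|z|^p)$. Hence $\|g_n\|\le1$ and $w_p(g,k)^p\le w_1(f,k)$. Multiplying $|z|^p$ on each $\supp f_n$ by a suitable number in $[0,1]$, we get $x\in X$ with $\|x\|\le\|z\|^p$ and $f_n(x)=|g_n(z)|^p$ for all $n$. Then
$$
\|\widetilde Tz\|^p=\|Tx\|\le\e\|z\|^p+K\sup_n|g_n(z)|^p,
$$
so $\widetilde T$ is bounded and controlled by $g=(g_n)_n$. It is not compact, as $\widetilde Tx_n^{1/p}=y_n^{1/p}$.

The basis of $X^{(p)}$ is shrinking. A non-compact operator $X^{(p)}\to\ell_p$ would therefore give a normalized block sequence $(z_n)_n$ dominating the basis of $\ell_p$. Then $(|z_n|^p)_n$ would span $\ell_1$ in $X$, which is impossible. Thus Theorem \ref{criterion} applies.
\end{proof}

\section{Spaces containing $\ell_1$ or $c_0$}

Lemma \ref{approx} fails for $p=1$ when $X$ has a complemented copy of $\ell_1$, so we need another invariant. We shall find sets in Hilbert space whose small subsets behave like combinations of orthogonal vectors, while the whole set does not.

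\subsection{Simple matrices}

Distances between matrices are measured in the maximum norm of the entries.

\begin{definition}
Let $K\in\N$. A finite matrix $M$ is \emph{$K$-simple} if $M(u,v)=\sum_{i\in\Omega}a_u(i)b_v(i)$ for some set $\Omega$ and functions $a_u,b_v:\Omega\to[-K,K]$, each supported on at most $K$ points.
\end{definition}

The $K$-simple matrices of a given size form a compact set, invariant under transposition. The sum of a $K$-simple and a $K'$-simple matrix is $(K+K')$-simple. If $|c|\le m$, $m\in\N$, then $c$ times a $K$-simple matrix is $mK$-simple.

The next lemma is modelled on the fact that adjacency in hypercubes cannot be decided by a bounded number of equality queries \cite{hhh,hwz}.

\begin{lemma}\label{ramsey}
For every $K$ there is $d(K)$ with the following property. If $G$ is a finite bipartite $d$-regular graph with $d\ge d(K)$, then no $K$-simple matrix $M$ on $G\times G$ satisfies both $M(u,v)\ge3/8$ for all adjacent $u,v$, and $M(u,v)\le1/4$ for the ends $u,v$ of every path with three edges.
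\end{lemma}

\begin{proof}
Suppose that $M$ is such a matrix. We write edges as $uv$, with $u$ in the first and $v$ in the second side of $G$. Enlarging $\Omega$, choose distinct points $\phi_1(u),\dots,\phi_K(u)$ covering $\supp a_u$, and distinct points $\psi_1(v),\dots,\psi_K(v)$ covering $\supp b_v$. The set $J(u,v)=\{(i,j):\phi_i(u)=\psi_j(v)\}$ is a partial matching. Split $[-K,K]$ into finitely many intervals of length less than $1/(8K^2)$. The \emph{type} of an edge $uv$ consists of $J(u,v)$ and the list of the intervals containing $b_v(\psi_j(v))$, $j\le K$. There are at most $C(K)$ types. Fix the most frequent one and let $J$ be its matching. Call $i$ (respectively $j$) \emph{free} if it is not the first (respectively second) entry of a pair in $J$.

Colour the points of $\Omega$ red or blue independently at random. Keep an edge $uv$ of the fixed type if $\phi_i(u)$ is red for all free $i$ and $\psi_j(v)$ is blue for all free $j$. These points are distinct, so the edge is kept with probability at least $4^{-K}$. If $d\ge2\cdot4^KC(K)$, then for some colouring at least $\#G$ edges are kept. They contain a cycle, and hence a path $u,v',u',v$ with $u$ in the first side.

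For $(i,j)\in J$ we have $\phi_i(u)=\psi_j(v')=\phi_i(u')=\psi_j(v)$, so $J\subset J(u,v)$. Any further pair in $J(u,v)$ would consist of free indices, and would give a point that is both red and blue. Thus $J(u,v)=J=J(u,v')$, and
$$
|M(u,v)-M(u,v')|\le\sum_{(i,j)\in J}K\,|b_v(\psi_j(v))-b_{v'}(\psi_j(v'))|<\frac18,
$$
a contradiction.
\end{proof}

\subsection{Vectors defined by a graph}

The graphs below are the $\mathbb Z_2$-homology covers, with the wall metric, of G.~Arzhantseva, E.~Guentner and J.~\v Spakula \cite{ags}.

\begin{lemma}\label{system}
For all integers $d\ge2$ and $\gamma\ge6$ there are a finite connected bipartite $d$-regular graph $G$ with no cycle of length at most $\gamma$, and unit vectors $(\xi_u)_{u\in G}$ in a finite-dimensional Hilbert space, such that
$$
\langle\xi_u,\xi_v\rangle=2^{-\dist(u,v)}\ \text{ if }\dist(u,v)\le\gamma,\qquad0\le\langle\xi_u,\xi_v\rangle\le2^{-\gamma}\ \text{ otherwise}.
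$$
\end{lemma}

We call such a family a \emph{$(d,\gamma)$-system}.

\begin{proof}
By \cite{es} and passage to the bipartite double cover, there is a finite bipartite $d$-regular graph $\Gamma$ with no cycle of length at most $\gamma$. On the pairs $(a,Z)$, where $a$ is a vertex and $Z$ a set of edges of $\Gamma$, join $(a,Z)$ to $(b,Z\triangle\{ab\})$ for each edge $ab$. Let $G$ be a connected component of this graph. It is a cover of $\Gamma$, so it is bipartite and $d$-regular and has no cycle of length at most $\gamma$.

For $u=(a,Z)$ and $v=(b,Z')$ in $G$ let $h(u,v)=\#(Z\triangle Z')$. Clearly $h(u,v)\le\dist(u,v)$, and the vertices of odd degree in $Z\triangle Z'$ form the set $\{a\}\triangle\{b\}$. If $h(u,v)\le\gamma$, then $Z\triangle Z'$ is a forest, and hence a path from $a$ to $b$ (empty if $a=b$). Lifting this path to $G$ shows that $\dist(u,v)=h(u,v)$.

Take unit vectors $\zeta_0,\zeta_1\in\R^2$ with $\langle\zeta_0,\zeta_1\rangle=1/2$, and let $\xi_{(a,Z)}=\bigotimes_e\zeta_{\mathbf 1_Z(e)}$, the product being over the edges of $\Gamma$. Then $\langle\xi_u,\xi_v\rangle=2^{-h(u,v)}$.
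\end{proof}

\begin{lemma}\label{local}
Let $(\xi_u)_{u\in G}$ be a $(d,\gamma)$-system, let $A\subset G$ have at most $k$ elements, and let $R\in\N$ satisfy $2kR\le\gamma$. There are finitely many vectors $h_t$ of norm at most $1$, with $|\langle h_t,h_{t'}\rangle|\le3\cdot2^{-R}$ for $t\ne t'$, such that each $\xi_u$, $u\in A$, has the form $\sum_tc(t)h_t$ with $\|c\|_1\le2$.
\end{lemma}

\begin{proof}
Start with the edgeless graph $F$ on $A$. As long as two vertices in different components of $F$ are at distance at most $R$ in $G$, add to $F$ a shortest path between them. Each step lowers the number of components, so the final $F$ has fewer than $kR$ edges. Since $G$ has no cycle of length at most $2kR$, the graph $F$ is a forest and its paths are geodesics of $G$.

Choose a root in each component, and let $\pi(t)$ be the parent of a non-root $t\in F$. Put $h_t=\xi_t$ for roots and $h_t=\xi_t-\frac12\xi_{\pi(t)}$ otherwise. Then $\|h_t\|\le1$ and $\xi_u=h_u+\frac12h_{\pi(u)}+\frac14h_{\pi^2(u)}+\cdots$. If $s$ lies in the component of $t$ but not in the subtree rooted at $t$, then $\dist(t,s)=\dist(\pi(t),s)+1$, so $\langle h_t,\xi_s\rangle=0$. Hence the $h_t$ from one component are orthogonal. Different components are more than $R$ apart, which gives $|\langle h_t,h_{t'}\rangle|\le\frac942^{-R}$ in the remaining case.
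\end{proof}

\subsection{Small operator ideals}

Let $Y$ have an infinite-dimensional subspace with no $\ell_1$ spreading model. By a theorem of E.~Odell, H.~Rosenthal and Th.~Schlumprecht \cite[Corollary 8]{ors}, there are finite-dimensional subspaces $H_n\subset Y$ with $\dim H_n\to\infty$, and numbers $\delta_k\to0$, such that
$$
\|y_1+\dots+y_k\|\le k\delta_k\qquad\text{whenever }y_i\in B_{H_{n_i}},\ n_1<\dots<n_k.
$$
(The other alternative in that result gives a normalized weakly null sequence with no Ces\`aro null subsequence, and hence an $\ell_1$ spreading model.) So for every $\eta>0$ there is $N(\eta)\in\N$ with
\begin{equation}\label{thick}
\#\{n:\|y^*|_{H_n}\|>\eta\}\le N(\eta),\qquad y^*\in B_{Y^*}.
\end{equation}

Suppose that for each $m\in\N$ we are given a $(d_m,\gamma_m)$-system $(\xi_u)_{u\in G_m}$ in a Hilbert space $\mathcal H_m$, the graphs $G_m$ being disjoint. By Dvoretzky's theorem there are $n_1<n_2<\cdots$ and linear maps $J_m:\mathcal H_m\to H_{n_m}$ with $\frac12\|\xi\|\le\|J_m\xi\|\le\|\xi\|$. Index the basis of $\ell_1$ by $\bigcup_mG_m$. For $D\subset\N$ define $V_D:\ell_1\to Y$ by $V_De_u=J_m\xi_u$ if $u\in G_m$ with $m\in D$, and $V_De_u=0$ otherwise.

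\begin{notation}
For an operator $T$ let $\M(T)$ consist of the square matrices $(y_v^*(Tx_u))_{u,v}$, with $\|x_u\|\le1$ and $\|y_v^*\|\le1$, together with their transposes and all limits of these.
\end{notation}

We have $\M(ATB)\subset\|A\|\|B\|\M(T)$, and Goldstine's theorem gives $\M(T^*)=\M(T)$.

\begin{lemma}\label{locsimple}
For every $\e\in(0,1)$ there are integers $K(\e)$ and $\gamma(\e)$, depending only on $\e$ and the function $N$, with the following property. If $\gamma_m\ge k\gamma(\e)$ for all $m\in D$, then every $k\times k$ matrix in $\M(V_D)$ is within $\e$ of a $K(\e)$-simple matrix.
\end{lemma}

\begin{proof}
Put $\eta=\e/6$, choose integers $L,R$ with $L^{-1/2}\le\e/3$ and $3\cdot2^{-R}\le\eta^2/2$, and let $\gamma(\e)=2LR$. It suffices to consider a matrix $(y_j^*(V_Dx_i))_{i,j\le k}$ with $x_i\in B_{\ell_1}$ and $y_j^*\in B_{Y^*}$.

Fix $i$ and $m\in D$, and let $\mu=\sum_{u\in G_m}|x_i(u)|$. We use Maurey's sampling argument: if $\mu>0$, draw $u_1,\dots,u_L\in G_m$ independently with probabilities $|x_i(u)|/\mu$. Computing the variance shows that for some outcome $\sum_{u\in G_m}x_i(u)\xi_u$ is within $\mu L^{-1/2}$ of $\frac\mu L\sum_{l\le L}\sgn(x_i(u_l))\xi_{u_l}$. For each $m$ at most $kL$ vertices are selected in total, and Lemma \ref{local} provides corresponding vectors $(h_{m,t})_t$. With $z_{m,t}=J_mh_{m,t}$ we get
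$$
\Big\|V_Dx_i-\sum_{m,t}c_i(m,t)z_{m,t}\Big\|\le\frac\e3,\qquad\|c_i\|_1\le2.
$$

Let $y^*\in B_{Y^*}$ and fix $m$. If $|y^*(z_{m,t})|>\eta$ for $r\ge1$ values of $t$, then summing the corresponding $h_{m,t}$ with suitable signs gives $r^2\eta^2<r+r^2\eta^2/2$, so $r<2/\eta^2$. By \eqref{thick}, at most $N'=2N(\eta)/\eta^2$ pairs $(m,t)$ satisfy $|y^*(z_{m,t})|>\eta$.

In the sum $\sum_{m,t}c_i(m,t)y_j^*(z_{m,t})$ replace by zero the numbers $y_j^*(z_{m,t})$ of modulus at most $\eta$, and then the numbers $c_i(m,t)$ of modulus at most $\e/(3N')$. Each step changes the sum by at most $\e/3$. The resulting matrix is $\lceil6N'/\e\rceil$-simple.
\end{proof}

\begin{theorem}\label{ell1}
Suppose that one of the following holds.
\begin{enumerate}
\item $X$ contains a complemented copy of $\ell_1$, and some infinite-dimensional subspace of $X$ has no $\ell_1$ spreading model.
\item $X$ contains a copy of $c_0$, and some infinite-dimensional subspace of $X^*$ has no $\ell_1$ spreading model.
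\end{enumerate}
Then $X$ and all its successive duals have many small ideals.
\end{theorem}

\begin{proof}
Let $Y=X$ in case (1) and $Y=X^*$ in case (2). Put $\e_m=1/(16m^2)$. Choose the systems inductively so that, with $K_m=K(\e_m)+\sum_{n<m}\#G_n$,
$$
d_m\ge d(m^2K_m),\qquad\gamma_m\ge\#G_n\cdot\gamma(\e_n)\quad\text{for all }n<m.
$$
Let $M_m=(\langle\xi_u,\xi_v\rangle)_{u,v\in G_m}$. We claim that
\begin{equation}\label{key}
\Big\|M_m-\sum_{j=1}^lc_jM^{(j)}\Big\|_\infty>\frac1{16}
\end{equation}
whenever $l\le m$, $|c_j|\le m$, and $M^{(j)}\in\M(V_{D_j})$ with $m\notin D_j$. Indeed, split $V_{D_j}$ into its parts on the graphs $G_n$ with $n<m$ and with $n>m$. The matrices of the first part are $(\sum_{n<m}\#G_n)$-simple by definition, and Lemma \ref{locsimple} applies to the second. So each $M^{(j)}$ is within $\e_m$ of a $K_m$-simple matrix. If \eqref{key} failed, $M_m$ would be within $1/8$ of an $m^2K_m$-simple matrix. But $M_m$ equals $1/2$ on edges and $1/8$ on the ends of paths with three edges, so this contradicts Lemma \ref{ramsey}.

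In case (1) take a surjection $Q:X\to\ell_1$ with $\|Q\|\le1$, and put $T_D=V_DQ$. In case (2) take an embedding $\iota:c_0\to X$ with $\|\iota\|\le1$, and let $Q=\iota^*$, again a surjection onto $\ell_1$. By \eqref{thick}, $S_Dx=((V_De_u)(x))_u$ defines an operator $X\to c_0$. We put $T_D=\iota S_D$, so that $T_D^*=V_DQ$. In both cases $\M(T_D)=\M(V_DQ)\subset\M(V_D)$. Lift the vectors $e_u$ through $Q$, and extend to $Y$ the functionals $J_m\xi\mapsto\langle\xi,\xi_v\rangle$, which have norm at most $2$. This gives a constant $c>0$ with
$$
cM_m\in\M(T_D)\qquad\text{whenever }m\in D.
$$
The rest of the proof uses only these two properties of $\M(T_D)$, so it applies equally to all the adjoints of $T_D$.

As in \cite{js}, take infinite sets $D_r\subset\N$, $r\in\R$, with finite pairwise intersections, and let $I_A$ be the closed ideal generated by $(T_{D_r})_{r\in A}$. Suppose that $\|T_{D_r}-\sum_{j\le l}A_jT_{D_{s_j}}B_j\|<c/16$ with all $s_j\ne r$. Choose $m\in D_r\setminus\bigcup_jD_{s_j}$ with $m\ge l$ and $m\ge\|A_j\|\|B_j\|/c$ for all $j$. Evaluating these operators on vectors and functionals that nearly realize $cM_m$ contradicts \eqref{key}. Hence $T_{D_r}\in I_A$ only if $r\in A$.

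Finally, suppose that $T_{D_r}$ is not finitely strictly singular. By Dvoretzky's theorem it is then uniformly bounded below on $2$-Euclidean subspaces of arbitrarily large dimension. So there is $\theta>0$ with $\theta M_m\in\M(T_{D_r})$ for all $m$. For $m\notin D_r$ with $m\ge1/\theta$ this contradicts \eqref{key}.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a Banach space such that $X^*$ has a $c_0$ spreading model and some infinite-dimensional subspace of $X$ has no $\ell_1$ spreading model. Then $X$ and $X^*$ have many small ideals.
\end{theorem}

\begin{proof}
If $X$ has a complemented copy of $\ell_1$, use Theorem \ref{ell1}(1). Otherwise use Theorem \ref{noell1}; by \eqref{thick}, any normalized sequence with $y_n\in H_n$ is sparse.
\end{proof}

\begin{corollary}\label{classical}
Every Banach space containing copies of both $c_0$ and $\ell_1$ has many small ideals, and so does $L_1$. In particular $\ell_1\oplus c_0$, $C[0,1]$ and $L_1$ have exactly $2^\cc$ small closed ideals, and $\ell_\infty$ and $\ell_1\oplus\ell_\infty$ have at least $2^\cc$.
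\end{corollary}

\begin{proof}
A quotient map $\ell_1\to\ell_2$ is $2$-summing by Grothendieck's theorem, so it extends to any space $X\supset\ell_1$. Thus $X^*$ contains $\ell_2$, and Theorem \ref{ell1}(2) applies if also $X\supset c_0$. The space $L_1$ contains $\ell_2$ and a complemented copy of $\ell_1$.
\end{proof}

\begin{remark}
For $C(K)$ this is a complete answer. If $K$ is not scattered, then $C(K)$ contains $c_0$ and $\ell_1$. If $K$ is scattered, then strictly singular operators on $C(K)$, being weakly compact, are compact.

Neither assumption of Theorem \ref{main} can be dropped, as $\ell_2$ and $\ell_1$ show. The subspace cannot be replaced by a single normalized sparse sequence either: the space $\ell_{q,1}$ of the next section has a sparse basis and a complemented copy of $\ell_1$.
\end{remark}

\section{Lorentz spaces}

\subsection{Basic definitions and properties}

Let $\Pi$ be a non-empty subset of $\N$ with an arbitrary partial order $\preceq$, and let $1/2<\al\le\beta<1$. We consider functions $\la_i:[0,\infty)\to[0,\infty)$, $i\in\Pi$, with the following properties.
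\begin{enumerate}
\item[(L1)] $\la_i(t)=t$ on $[0,1]$, and $t\mapsto\log\la_i(e^t)$ is continuous and concave on $[0,\infty)$, with slopes in $[\al,\beta]$.
\item[(L2)] $\la_l\le\la_i$ whenever $l\preceq i$.
\item[(L3)] For each $i$ there is an infinite $\Lambda_i\subset\N$ such that $\la_l\le\la_i$ on $\Lambda_i$ for all $l$, and $\la_l/\la_i\to0$ along $\Lambda_i$ whenever $i\not\preceq l$.
\end{enumerate}
If $\Pi$ is a single point, we may take $\la(t)=t^{1/q}$ for $t\ge1$, with $1<q<2$.

\begin{lemma}\label{exist}
Such functions exist for every $(\Pi,\preceq)$.
\end{lemma}

\begin{proof}
Let $\al=2/3$, $\beta=3/4$ and $g(t)=\frac1{12}\log(1+t)$. Put $t_0=0$ and $t_j=\log k_j$, where the integers $k_j$ grow so fast that $g(t_j)\ge g(t_{j-1})+j+1$ and $t_jg(t_{j+1})\le t_{j+1}$. Split $\N$ into infinite sets $M_i$, $i\in\Pi$. Let $g_i$ be the piecewise linear interpolation of $g$ at $0$ and at the points $t_j$ with $j\in\bigcup_{l\preceq i}M_l$, and let $\la_i(e^t)=e^{\al t+g_i(t)}$ for $t\ge0$. Concavity of $g$ gives (L1), (L2) and $g_l\le g$. If $j\in M_i$, then $g_i(t_j)=g(t_j)$, whereas for $i\not\preceq l$
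$$
g_l(t_j)\le g(t_{j-1})+t_j\frac{g(t_{j+1})}{t_{j+1}}\le g(t_j)-j.
$$
So (L3) holds with $\Lambda_i=\{k_j:j\in M_i\}$.
\end{proof}

By (L1) each $\la=\la_i$ is concave and satisfies
\begin{equation}\label{index}
s^\al\la(t)\le\la(st)\le s^\beta\la(t),\qquad\la(st)\le\la(s)\la(t)\qquad(s,t\ge1).
\end{equation}
Also $\la(st)\le s^\al\la(t)$ for $0\le s\le1\le t$. Let $X_i$ be the Lorentz sequence space with the basis $(e_{i,n})_n$ and the norm
$$
\|x\|=\sum_nx^*(n)\big(\la_i(n)-\la_i(n-1)\big)=\int_0^\infty\la_i\big(\#\{n:|x(n)|>t\}\big)\,dt,
$$
where $x^*$ is the non-increasing rearrangement of $|x|$. The function $t^{1/q}$ gives $\ell_{q,1}$. Chebyshev's sum inequality yields
\begin{equation}\label{cheb}
\sum_{n\in A}|x(n)|\le\frac k{\la_i(k)}\|x\|,\qquad x\in X_i,\ \#A\le k.
\end{equation}
Every seminormalized block sequence in $X_i$ whose sup-norms tend to zero has a subsequence equivalent to the basis of $\ell_1$ and spanning a complemented subspace \cite[Proposition 4.e.3]{lt}.

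Let $X=(\bigoplus_{i\in\Pi}X_i)_{\ell_1}$, with the coordinate projections $P_i$. This space has a $1$-unconditional basis. Fix operators $Q:X\to\ell_1$ and $E:\ell_1\to X$ with $\|Q\|\le1$ and $QE=\mathrm{Id}$. Let $j_i:\ell_1\to X_i$ be the formal identity, and put $U_i=j_iQ\in\B(X)$. Since $\|j_ia\|\le k\|a\|_\infty+k^{-1}\la_i(k)\|a\|_1$ for all $k$, the operator $U_i$ is strictly singular by Lemma \ref{controlled}.

An \emph{atom of type $(l,s)$} is a vector $\la_l(\#A)^{-1}\sum_{n\in A}\pm e_{l,n}$ with $2^s\le\#A<2^{s+1}$, where $s\ge0$ is an integer. By the integral formula, every finitely supported unit vector of $X$ is a convex combination of atoms.

\subsection{Strictly singular operators}

\begin{lemma}\label{wc}
Let $T\in\Ss(X)$. Then $\sum_{i\le n}P_iT\to T$ in norm. Moreover, for every $i$ and $\theta>0$ there is $\eta>0$ such that, for each $x\in B_X$, the coordinates of $P_iTx$ of modulus at most $\eta$ form a vector of norm at most $\theta$.
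\end{lemma}

\begin{proof}
If either claim fails, a gliding hump argument gives $x_n\in B_X$ and disjoint finite sets $A_n$ of coordinates such that $z_n=(Tx_n)|_{A_n}$ is equivalent to the basis of $\ell_1$. Choose $x^*\in X^*$ with $x^*(z_n)=1$ for all $n$. By unconditionality, $Rx=(x^*(x|_{A_n}))_n$ defines an operator $X\to\ell_1$. The $n$-th coordinate of $RTx_n$ is $1$. So $RT$ is a strictly singular non-compact operator into $\ell_1$, which is impossible.
\end{proof}

\begin{lemma}\label{scale}
Let $T:X\to X_i$ be strictly singular with $\|T\|\le1$, and let $\e>0$. There is $K\in\N$ such that for every $(l,s)$ there is a set $J_{l,s}\subset\N$ with $\#J_{l,s}\le K$ and $\|(Ta)|_{\N\setminus J_{l,s}}\|\le\e$ for all atoms $a$ of type $(l,s)$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_k$ be atoms of type $(l,s)$, and put $x=\sum_j\epsilon_ja_j$ and $D=2^{s+1}k$. Then $\#\supp x\le D$ and $\E\|x\|_2^2\le D/\la_l(2^s)^2$. Hence
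$$
\E\,\#\{n:|x(n)|>u/\la_l(2^s)\}\le D\min(1,u^{-2}),\qquad u>0.
$$
By the integral formula, Jensen's inequality and \eqref{index},
\begin{equation}\label{type}
\E\|x\|\le\frac{\la_l(D)}{\la_l(2^s)}\Big(1+\int_1^\infty u^{-2\al}\,du\Big)\le C_0\la_l(k),\qquad C_0=\frac{4\al}{2\al-1}.
\end{equation}

Take $\eta$ from Lemma \ref{wc} for $\theta=\e$. Let $J_{l,s}$ consist of those $n$ for which $|(Ta)(n)|>\eta$ for some atom $a$ of type $(l,s)$. It remains to bound $\#J_{l,s}$. Apply Lemma \ref{wc} again, with $\theta=\eta/(2C_0)$. The number of large coordinates of vectors in $B_{X_i}$ is bounded, so there is $C_1$ such that each vector in $T(B_X)$ is the sum of a vector of norm at most $\theta$ and a vector of $\ell_1$-norm at most $C_1$. Fix $k\in\Lambda_i$ with $C_0C_1\la_i(k)<\eta k/2$.

Suppose that $J_{l,s}$ contains $k$ distinct points $n_j$, with corresponding atoms $a_j$, and define $x$ as above. Then $\E|(Tx)(n_j)|\ge|(Ta_j)(n_j)|>\eta$. By \eqref{cheb}, \eqref{type} and (L3),
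$$
\eta k\le\E\sum_{j=1}^k|(Tx)(n_j)|\le\Big(\frac{\theta k}{\la_i(k)}+C_1\Big)C_0\la_i(k)<\eta k.
$$
This contradiction shows that $K=k$ works.
\end{proof}

For operators defined on $\ell_1$, the next result is proved in \cite{kpstt}.

\begin{proposition}\label{factor}
Every strictly singular $T:X\to X_i$ is a norm limit of operators $j_iR$ with $R:X\to\ell_1$ bounded.
\end{proposition}

\begin{proof}
Assume that $\|T\|\le1$, fix $\e>0$, and take $K$ and $J_{l,s}$ from Lemma \ref{scale}. We define $R$ on each $X_l$ separately, with estimates independent of $l$. Below $C$ denotes constants depending only on $\al$ and $\beta$.

Let $f_n\in B_{X_l^*}$ be the functional $x\mapsto(Tx)(n)$. Its $m$-th largest coordinate has modulus at most $\la_l(m)/m$. Write $f_n=\sum_{r\ge0}f_{n,r}$, where $f_{n,r}$ carries the coordinates whose rank in decreasing order of modulus lies in $[2^r,2^{r+1})$. For an atom $a$ of type $(l,s)$, \eqref{index} gives
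$$
|f_{n,r}(a)|\le\frac{\la_l(2^r)}{2^r}\cdot\frac{\min(2^r,2^{s+1})}{\la_l(2^s)}\le2\cdot2^{-\delta|r-s|},\qquad\delta=\min(\al,1-\beta).
$$
For $L\in\N$ put $\chi_n(r)=\big(1-L^{-1}\dist(r,\{s:n\in J_{l,s}\})\big)_+$, with $\chi_n=0$ if the set is empty. Each $\chi_n$ is $1/L$-Lipschitz, and $\chi_n(s)=1$ for $n\in J_{l,s}$. For each $r$, at most $2LK$ indices $n$ have $\chi_n(r)\ne0$. For finitely supported $x\in X_l$ let
$$
(Rx)(n)=\sum_r\chi_n(r)f_{n,r}(x).
$$
On atoms we have $\|Ra\|_1\le CLK$, so $R$ is bounded into $\ell_1$. For an atom $a$ of type $(l,s)$,
$$
(Ta-Ra)(n)=(1-\chi_n(s))f_n(a)+\sum_r(\chi_n(s)-\chi_n(r))f_{n,r}(a).
$$
As a function of $n$, the first term has norm at most $\e$ in $X_i$. The $r$-th summand has at most $4LK$ non-zero coordinates, each of modulus at most $2L^{-1}|r-s|2^{-\delta|r-s|}$. Since $\la_i(4LK)\le(4LK)^\beta$, we get $\|T-j_iR\|\le\e+CK^\beta L^{\beta-1}$. This is less than $2\e$ for large $L$.
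\end{proof}

\subsection{Small operator ideals}

A set $D\subset\Pi$ is a \emph{down-set} if $l\preceq i$ and $i\in D$ imply $l\in D$. Let $I_D$ be the closed ideal generated by $\K(X)$ and $(U_i)_{i\in D}$.

\begin{theorem}\label{few}
The map $D\mapsto I_D$ is an order isomorphism from the lattice of down-sets of $\Pi$ onto the lattice of non-zero small closed ideals in $\B(X)$. In particular:
\begin{enumerate}
\item for $1<q<2$ the non-zero small closed ideals on $\ell_{q,1}$ are exactly $\K(\ell_{q,1})\subsetneq\Ss(\ell_{q,1})$;
\item each of the cardinals $1,2,3,\dots,\aleph_0,\cc,2^\cc$ is the number of non-zero small closed ideals on some space with an unconditional basis.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I$ be a non-zero small closed ideal. It contains $\K(X)$, since $X$ has a basis. By (L2), $D=\{i:U_i\in I\}$ is a down-set, and $I_D\subset I$.

Let $T\in I$ and suppose that $P_iT$ is not compact. Taking differences, we find a bounded sequence $(x_n)_n$ such that $y_n=P_iTx_n$ is seminormalized and tends to zero coordinatewise. By Lemma \ref{wc}, $\inf_n\|y_n\|_\infty>0$. After passing to a subsequence, there are successive finite sets $A_n$ and points $m_n\in A_n$ with $\|y_n-y_n|_{A_n}\|\to0$ and $\inf_n|y_n(m_n)|>0$. Define $B:\ell_1\to X$ by $Be_n=x_n/y_n(m_n)$, and $A:X_i\to X_i$ by $Ay=\sum_ny(m_n)e_{i,n}$. Then $\|(AP_iTB-j_i)e_n\|\to0$, so $AP_iTB-j_i$ is compact and $i\in D$. Since $j_iR=U_iER$, Proposition \ref{factor} gives $P_iT\in I_D$. Thus $P_iT\in I_D$ for every $i$, and $T\in I_D$ by Lemma \ref{wc}. Hence $I=I_D$.

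It remains to show that $U_i\notin I_D$ if $D$ is a down-set and $i\notin D$. The functionals
$$
\Psi_k(S)=\frac1k\sum_{n\le k}e_{i,n}^*(SEe_n),\qquad S\in\B(X),
$$
are uniformly bounded, satisfy $\Psi_k(U_i)=1$, and tend to zero on $\K(X)$. Let $l\in D$ and $A,B\in\B(X)$, and put $C=\|QBE\|$. For suitable indices $m(n)$,
$$
|\Psi_k(AU_lB)|\le\frac{2C}k\sum_{n\le k}|e_{i,n}^*(Ae_{l,m(n)})|\le\frac{2C}k\,\E\sum_{n\le k}|e_{i,n}^*(Ax)|,
$$
where $x=\sum_m\epsilon_me_{l,m}$, the sum running over the set $\{m(1),\dots,m(k)\}$. By \eqref{cheb} the right side is at most $2C\|A\|\la_l(k)/\la_i(k)$. As $i\not\preceq l$, this tends to zero along $\Lambda_i$. So $\Psi_k\to0$ on $I_D$ along $\Lambda_i$, and $U_i\notin I_D$.

Statement (1) is the case where $\Pi$ is a point. For (2), use Lemma \ref{exist} with $\Pi$ a finite chain, $\N$ with its usual order, or an infinite antichain. The cardinals $1$ and $2^\cc$ are given by $\ell_1$ and $\ell_1\oplus c_0$.
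\end{proof}

\begin{remark}
The spaces of this section are not reflexive. We do not know whether a reflexive space with an unconditional basis and $\Ss(X)\ne\K(X)$ must have $2^\cc$ small closed ideals.
\end{remark}

\end{document}
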